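# Optimal flooding bounds for dynamic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clementi, Silvestri and Trevisan proved that flooding in an $(M,\alpha,\beta)$-stationary dynamic graph takes $O(M(\frac1{n\alpha}+\beta)^2\log^2 n)$ steps. We show that the worst-case flooding time is
$$\Theta\Big(\frac{M\log n}{\log(1+1/\kappa)}\Big),\qquad \kappa=\frac1{n\alpha}+\beta-1,$$
for all $\alpha\le 1/2$ and $1\le\beta\le1/\alpha$. The upper bound needs only a correlation bound for pairs of incident edges. For Markovian graphs, we replace the mixing time by the relaxation time. For the random waypoint model, we determine the flooding time up to a constant factor whenever the transmission radius is at most a constant times the speed.

## 1. Introduction

A *dynamic graph* is a sequence $G_1,G_2,\dots$ of random graphs on $[n]$, $n\ge2$, adapted to a filtration $(\mathcal F_t)$. Flooding from $s$ starts with $I_0=\{s\}$. The set $I_t$ consists of $I_{t-1}$ and its neighbours in $G_t$. Put
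$$F_s=\min\{t:I_t=[n]\},\qquad F=\max_sF_s.$$
"With high probability" (w.h.p.) means with probability at least $1-1/n$. Logarithms are natural.

Let $e_{ij}$ be the indicator of the edge $ij$. Call a random graph an *$(\alpha,\beta)$-graph* if, for all distinct $i,j,k$,
$$p_{ij}:=\mathbb E e_{ij}\ge\alpha>0,\qquad \mathbb E[e_{ij}e_{ik}]\le\beta\,p_{ij}p_{ik}.\tag{1}$$
Let $e_{i,A}$ indicate that $i$ has a neighbour in $A$. The second condition in (1) is the case $|A|=1$ of
$$\mathbb E[e_{i,A}e_{j,A}]\le\beta\,\mathbb E e_{i,A}\,\mathbb E e_{j,A}\qquad(i\ne j,\ A\subseteq[n]\setminus\{i,j\}).\tag{2}$$
Following [1], a dynamic graph is *$(M,\alpha,\beta)$-stationary* if every $G_{kM}$ satisfies (1) and (2) conditionally on $\mathcal F_{(k-1)M}$.

Both correlation conditions hold automatically for $\beta=1/\alpha$, so larger values are never needed. We assume $\beta\ge1$; the remark in Section 2 treats $\beta<1$. Write
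$$K=\frac1{n\alpha}+\beta,\qquad \kappa=K-1,\qquad \varphi(x)=\frac1{\log(1+1/x)},\quad\varphi(0)=0 .$$
The function $\varphi$ is increasing. It satisfies $x\le\varphi(x)\le x+1$, and $\varphi(cx)\le c\varphi(x)$ for $c\ge1$.

### Previous results

Clementi, Silvestri and Trevisan [1] proved the following bounds, each w.h.p.

* For $(M,\alpha,\beta)$-stationary graphs, $F=O(MK^2\log^2n)$. This is their main theorem.
* For node-Markovian graphs (defined below) with single-node mixing time $T_{\rm mix}$, $F=O(T_{\rm mix}K^2\log^3n)$, provided $\alpha\ge n^{-O(1)}$.
* For the random waypoint model with side $L$, speed $\Theta(v)$ and radius $r$, $F=O\big(\frac Lv(\frac{L^2}{nr^2}+1)^2\log^3n\big)$.

They asked whether the factor $K^2$ can be improved and whether the dependence on the mixing time can be avoided. To my knowledge, these are still the best bounds in their respective settings.

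Sharper results are known under other assumptions. For independent two-state Markovian edges with birth probability $p$, flooding takes $O(\log n/\log(1+np))$ steps [2]. Bonasorte [3] treats further processes with independent edges. The bounds in [4, 5] assume expansion of the snapshots, or lower bounds on the probability that a given set grows. Manhattan variants of the waypoint model are studied in [6, 7]. For $n$ agents on an $N\times N$ torus, [7] obtains $O(N\log n\lceil\frac Nn\log(Nn)\rceil)$.

### New results

**Theorem 1.** Suppose every $G_{kM}$ is an $(\alpha,\beta)$-graph conditionally on $\mathcal F_{(k-1)M}$. Then for every integer $t\ge1$,
$$\mathbb P(F>Mt)\le n^3\Big(\frac{4\kappa}{1+4\kappa}\Big)^t.$$
Consequently, w.h.p.,
$$F\le M\lceil16\,\varphi(\kappa)\log n\rceil=O\Big(\frac{M\log n}{\log(1+1/\kappa)}\Big).$$

Since $\varphi(\kappa)\le K$, this replaces $M(K\log n)^2$ by at most $O(MK\log n)$, and it does so without hypothesis (2). The bound is smaller still when $\kappa\to0$. For example, if incident edges are pairwise independent, it is $O(M\log n/\log(1+n\alpha))$.

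The order of the bound is optimal, even under the stronger hypothesis of [1].

**Theorem 2.** There is an absolute constant $c>0$ such that the following holds. For all $n$, $M$, $0<\alpha\le1/2$ and $1\le\beta\le1/\alpha$, some $(M,\alpha,\beta)$-stationary dynamic graph has $F\ge cM\varphi(\kappa)\log n$ with probability $1-O(n^{-1/6})$.

Next let $G_t=G(X_t)$, where $(X_t)$ is a finite ergodic Markov chain with transition operator $P$ and stationary law $\pi$. The chain need not be reversible. Let $t_{\rm mix}$ be its total variation mixing time, with threshold $1/4$. Define its *relaxation time* by
$$\tau=\min\{m\ge1:\ \|P^mf\|_{L^2(\pi)}\le\tfrac12\|f\|_{L^2(\pi)}\text{ whenever }\mathbb E_\pi f=0\}.$$
For a reversible chain, $\tau$ has the order of the inverse absolute spectral gap. We always have $\tau\le4t_{\rm mix}$ (Section 4), and $\tau$ can be much smaller.

**Theorem 3.** Suppose $G(X)$ is an $(\alpha,\beta)$-graph when $X\sim\pi$. From a stationary start,
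$$\mathbb P(F>\tau t)\le n^3e^{-3t/(16K)}$$
for every integer $t\ge1$, so $F=O(\tau K\log n)$ w.h.p. From any start, $F=O((t_{\rm mix}+\tau K)\log n)$ w.h.p.

Thus the mixing time disappears for a stationary start, and otherwise contributes only an additive term.

In a *node-Markovian graph*, the nodes run independent copies of one chain, and adjacency is a symmetric function of the two states.

**Corollary 4.** Suppose the stationary snapshot of a node-Markovian graph is an $(\alpha,\beta)$-graph. Then the w.h.p. bounds of Theorem 3 hold with the relaxation time and mixing time of a *single node*. In particular, $F=O(T_{\rm mix}K\log n)$ w.h.p. from any start, with no lower bound on $\alpha$.

Section 4 also shows that the term $\tau K\log n$ cannot be improved in either statement.

In the *random waypoint model*, $n$ nodes move independently in a square of side $L$. Each node repeatedly chooses a uniform destination and travels straight to it. The speed of each trip is drawn independently from a common distribution on $[v,\Lambda v]$, where $\Lambda\ge1$ is a constant. At integer times, nodes within distance $r$ are adjacent. We work directly in the continuous square, which [1] discretizes.

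**Theorem 5.** Let $0<r,v\le L$, and put
$$D=\frac{nr^2}{L\max(r,v)},\qquad T^*=\frac Lv\cdot\frac{\log n}{\log(1+D)}.$$

(a) From any initial state, $F=O(T^*)$ w.h.p.

(b) If $r\le\Lambda v$ and the start is stationary, then $\min_sF_s=\Omega(T^*)$ with probability $1-o(1)$.

The constants depend only on $\Lambda$.

In the setting highlighted in [1], namely $L=\sqrt n$ and $r,v=\Theta(1)$, this gives $\Theta(\sqrt n)$ in place of $O(\sqrt n\log^3n)$.

### Method and credit

For Theorems 1 and 3 we run a linear averaging process on the snapshots. Once it has nearly converged, flooding must be complete. Mean-square analysis of averaging is standard in the gossip literature [8], including for correlated links [9]. Averaging has also been connected to rumor spreading, for example in [10]. The point here is that suitable weights, which may make the averaging matrix have negative entries, give the optimal rate from (1) alone.

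Section 4 uses a variant of Metropolis weights and a matrix version of the expander-walk argument of Ajtai, Komlós and Szemerédi [11]. We also use the Efron–Stein inequality [12]. It states that a square-integrable function $g$ of independent variables satisfies
$$\operatorname{Var}g\le\sum_l\mathbb E\operatorname{Var}_l g\le\sum_l\mathbb E(g-g_l)^2.$$
Here $\operatorname{Var}_l$ is the variance in the $l$th variable, and $g_l$ is any function of the other variables.

## 2. Proof of Theorem 1

Let $H=\{x\in\mathbb R^n:\sum_i x_i=0\}$, with orthonormal basis $u_1,\dots,u_{n-1}$. Say that a real matrix $W$ *lives on* a graph if $W$ is symmetric, $W\mathbf 1=\mathbf 1$, and $W_{ij}=0$ whenever $i\neq j$ are nonadjacent. Such a matrix preserves $H$.

**Lemma 6.** Suppose $W_k$ lives on $G_{kM}$ for $1\le k\le t$, and let $R=W_t\cdots W_1$. Then
$$\mathbb P(F>Mt)\le n^2\,\mathbb E\sum_l\|Ru_l\|^2.$$

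*Proof.* Expanding the product shows that $R_{js}\ne0$ only if flooding from $s$ reaches $j$ by time $Mt$. So if $F>Mt$, some entry of $R$ is zero.

Let $J$ be the matrix with all entries $1/n$. Since $RJ=J$, we have $\sum_l\|Ru_l\|^2=\|R-J\|_{\rm Frob}^2$. A zero entry of $R$ makes this at least $n^{-2}$. Apply Markov's inequality. ∎

For symmetric weights $w$, define the Laplacian $(\mathcal L_wx)_i=\sum_{j\ne i}w_{ij}(x_i-x_j)$. Given an $(\alpha,\beta)$-graph, set
$$w_{ij}=\frac{e_{ij}}{np_{ij}}.$$

**Lemma 7.** The matrix $W=\mathrm{Id}-\mathcal L_w/(1+4\kappa)$ lives on the graph, and
$$\mathbb E\|Wx\|^2\le\frac{4\kappa}{1+4\kappa}\|x\|^2\qquad(x\in H).$$

*Proof.* The first claim is clear. Since $\mathbb Ew_{ij}=1/n$, we have $\mathbb E\mathcal L_wx=x$ for $x\in H$. By (1), for distinct $i,j,k$,
$$\operatorname{Var}w_{ij}\le\frac1{n^2\alpha},\qquad\operatorname{Cov}(w_{ij},w_{ik})\le\frac{\beta-1}{n^2}.$$
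Fix $i$. For a vector $y$ with nonnegative entries, it follows that
$$\operatorname{Var}\sum_{j\ne i}w_{ij}y_j\le\frac{\|y\|^2}{n^2\alpha}+\frac{\beta-1}{n^2}\Big(\sum_jy_j\Big)^2\le\frac\kappa n\|y\|^2.$$
For general $y$, split it into its positive and negative parts and use $\operatorname{Var}(A-B)\le2\operatorname{Var}A+2\operatorname{Var}B$. This gives the bound $2\kappa\|y\|^2/n$.

Take $y_j=x_i-x_j$ and sum over $i$:
$$\mathbb E\|\mathcal L_wx-x\|^2\le\frac{2\kappa}n\sum_{i,j}(x_i-x_j)^2=4\kappa\|x\|^2.$$
With $\theta=1/(1+4\kappa)$, we obtain
$$\mathbb E\|Wx\|^2\le\big((1-\theta)^2+4\kappa\theta^2\big)\|x\|^2=\frac{4\kappa}{1+4\kappa}\|x\|^2.\qquad∎$$

To prove Theorem 1, build $W_k$ from $G_{kM}$ using the edge probabilities conditional on $\mathcal F_{(k-1)M}$. The vector $W_{k-1}\cdots W_1u_l$ lies in $H$ and is $\mathcal F_{(k-1)M}$-measurable. Applying Lemma 7 conditionally $t$ times gives
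$$\mathbb E\|Ru_l\|^2\le\Big(\frac{4\kappa}{1+4\kappa}\Big)^t.$$
Lemma 6 now gives the tail bound. That bound is at most $1/n$ when $t\ge4\varphi(4\kappa)\log n$, and $\varphi(4\kappa)\le4\varphi(\kappa)$. The ceiling does not affect the order, because $\kappa\ge1/n$. ∎

**Remark.** Put $d_i=\sum_{j\ne i}w_{ij}$. For any $\beta>0$, condition (1) gives
$$\mathbb E[d_i\mid e_{ij}=1]\le\frac1{n\alpha}+\beta=K.\tag{3}$$
Hence $(\mathbb Ed_i)^2\le\mathbb Ed_i^2\le K\,\mathbb Ed_i$, so $K\ge(n-1)/n\ge1/2$. Replacing a value $\beta<1$ by $1$ therefore at most triples $K$. Thus the bound $O(MK\log n)$ holds for every $\beta>0$.

## 3. Proof of Theorem 2

It suffices to treat $M=1$, since we can make $G_t$ empty when $M\nmid t$. Let $b=(1+\beta)/2$, and set
$$(\sigma,q,p)=\begin{cases}(1,\ 1/b,\ \alpha b^2)&\text{if }\alpha b^2\le1,\\ (1/(\alpha b^2),\ \alpha b,\ 1)&\text{otherwise.}\end{cases}$$
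In both cases $\sigma q=1/b$ and $\sigma q^2p=\alpha$. In the second case $q\le(\alpha+1)/2\le3/4$.

Generate each snapshot as follows, with all choices independent. The round is *on* with probability $\sigma$, and each node is *active* with probability $q$. If the round is on, each pair of active nodes is joined with probability $p$. There are no other edges. Every edge then has probability $\alpha$.

**Condition (2) holds.** Fix a nonempty set $A$. For $l\in A$, let $\xi_l$ indicate that $l$ is active. Put $N=\sum_{l\in A}\xi_l$ and $g=1-(1-p)^N$.

Changing $\xi_l$ from 0 to 1 increases $g$ by $\Delta_l=p(1-p)^{N-\xi_l}\le p$, which is independent of $\xi_l$. Also $\sum_l\xi_l\Delta_l\le g$: the two sides are the probabilities of exactly one success and of at least one success in $N$ trials. By Efron–Stein and $\mathbb Eg\ge qp$,
$$\operatorname{Var}g\le(1-q)\sum_l\mathbb E[\xi_l\Delta_l^2]\le(1-q)p\,\mathbb Eg\le\frac{1-q}q(\mathbb Eg)^2.$$
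Since $\mathbb Ee_{i,A}=\sigma q\,\mathbb Eg$, we get
$$\mathbb E[e_{i,A}e_{j,A}]=\sigma q^2\,\mathbb Eg^2\le\sigma q(\mathbb Eg)^2=b\,\mathbb Ee_{i,A}\,\mathbb Ee_{j,A}.$$
As $b\le\beta$, the process is $(1,\alpha,\beta)$-stationary.

**The informed set grows slowly.** For a fixed source, $\mathbb E|I_t|\le(1+n\alpha)^t$. By Markov's inequality, with probability at least $1-n^{-1/2}$,
$$F>\tfrac12\varphi\big(\tfrac1{n\alpha}\big)\log n.\tag{4}$$

**Some node stays isolated.** Suppose $\beta>1$. We show that, with probability $1-O(n^{-1/6})$,
$$F>\tfrac1{48}\varphi(\beta-1)\log n.\tag{5}$$

In the first case, take $t=\lfloor\frac12\varphi(b-1)\log n\rfloor$. Each node is inactive in all of the first $t$ rounds with probability $(1-1/b)^t\ge n^{-1/2}$, independently of the other nodes. So $F>t$ with probability at least $1-e^{-\sqrt n}$. This gives (5), since $\varphi(b-1)\ge\varphi(\beta-1)/2$.

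In the second case, take $t=\lfloor b\log n/24\rfloor$ and $z=\log n/(4q)$. The number of rounds that are on among the first $t$ is binomial with mean at most $z/6$. By Chernoff's bound, it exceeds $z$ with probability at most $2^{-z}\le n^{-1/6}$.

Condition on which rounds are on, and suppose there are at most $z$ of them. Each node is inactive in all of them, independently, with probability at least $(1-q)^z\ge e^{-2qz}=n^{-1/2}$. Again $F>t$ with probability at least $1-e^{-\sqrt n}$. This gives (5), since $b\ge\beta/2\ge\varphi(\beta-1)/2$.

Finally, $\varphi(\kappa)\le2\max\{\varphi(\frac1{n\alpha}),\varphi(\beta-1)\}$. So (4) and (5) prove the theorem. ∎

## 4. Markovian graphs

Snapshots taken $\tau$ steps apart need not satisfy (1) conditionally on the past. We therefore use an operator argument, which requires averaging matrices that are always contractions.

**Lemma 8.** For an $(\alpha,\beta)$-graph $G$, there is a matrix $W=W(G)$ living on $G$ such that $0\preceq W\preceq\mathrm{Id}$ always, and $\mathbb EW\preceq(1-\frac1{2K})\mathrm{Id}$ on $H$.

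*Proof.* Take $w_{ij}$ and $d_i$ from Section 2. Set $w'_{ij}=w_{ij}/(d_i+d_j)$ on edges and $w'_{ij}=0$ elsewhere. By Cauchy–Schwarz,
$$0\le x^{\mathsf T}\mathcal L_{w'}x=\sum_{ij\in G}w_{ij}\frac{(x_i-x_j)^2}{d_i+d_j}\le\sum_{ij\in G}w_{ij}\Big(\frac{x_i^2}{d_i}+\frac{x_j^2}{d_j}\Big)\le\|x\|^2.$$
By Jensen's inequality and (3),
$$\mathbb Ew'_{ij}=\frac1n\,\mathbb E\Big[\frac1{d_i+d_j}\,\Big|\,e_{ij}=1\Big]\ge\frac1{2nK}.$$
Hence $\mathbb E\,x^{\mathsf T}\mathcal L_{w'}x\ge\|x\|^2/(2K)$ for $x\in H$. Take $W=\mathrm{Id}-\mathcal L_{w'}$. ∎

**Proof of Theorem 3.** For a state $x$, let $W_x$ be the matrix $W(G(x))$ of Lemma 8, restricted to $H$. On the Hilbert space $L^2(\pi;H\otimes H)$, define
$$(Bf)(x)=(W_x\otimes W_x)f(x),\qquad(\mathcal Pf)(x)=\sum_yP^\tau(x,y)f(y),\qquad\Pi f=\mathbb E_\pi f.$$
Then $B$ is a self-adjoint contraction, and $\Pi$ is the orthogonal projection onto the constant functions.

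Since $W_x^2\otimes W_x^2\preceq W_x\otimes\mathrm{Id}$, Lemma 8 gives $\|Bf\|^2\le(1-\frac1{2K})\|f\|^2$ for constant $f$. Therefore
$$\|\Pi B\|^2=\|B\Pi\|^2\le1-\frac1{2K}.$$
The operator $\mathcal P$ fixes constants and preserves means. The definition of $\tau$, applied to each coordinate, gives
$$\|\mathcal Pf\|^2\le\|\Pi f\|^2+\tfrac14\|f-\Pi f\|^2=\tfrac14\|f\|^2+\tfrac34\|\Pi f\|^2.$$
Combining the two displays yields $\|\mathcal PB\|^2\le1-\frac3{8K}$.

Let $\iota=\sum_lu_l\otimes u_l$, viewed as a constant function, so that $\|\iota\|^2=n-1$. Let $R=W_{X_{t\tau}}\cdots W_{X_{2\tau}}W_{X_\tau}$. By the Markov property,
$$((\mathcal PB)^t\iota)(x)=\mathbb E[(R^{\mathsf T}\otimes R^{\mathsf T})\iota\mid X_0=x].$$
So, for a stationary start,
$$\mathbb E\sum_l\|Ru_l\|^2=\mathbb E\sum_{k,l}\langle u_k,Ru_l\rangle^2=\langle\iota,(\mathcal PB)^t\iota\rangle\le n\,e^{-3t/(16K)}.$$
Lemma 6 gives the tail bound.

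Let $\mathrm{tv}(m)$ be the worst-case total variation distance from $\pi$ after $m$ steps. For an arbitrary start, ignoring the first $m$ snapshots gives
$$\mathbb P(F>m+\tau t)\le\mathrm{tv}(m)+n^3e^{-3t/(16K)}.\tag{6}$$
The standard inequality $\mathrm{tv}(\ell t_{\rm mix})\le2^{-\ell}$ [13, §4.5] completes the proof. ∎

**Proof of Corollary 4.** For any chain, the operator $P^m-\mathbb E_\pi$ has norm at most $2$ on $L^1(\pi)$ and at most $2\,\mathrm{tv}(m)$ on $L^\infty(\pi)$. By Riesz–Thorin interpolation, its norm on $L^2(\pi)$ is at most $2\sqrt{\mathrm{tv}(m)}$. Hence $\tau\le4t_{\rm mix}$.

Now let $P$ and $\pi$ refer to one node. Split each factor of $L^2(\pi)^{\otimes n}$ into constants and mean-zero functions. This gives an orthogonal decomposition preserved by $(P^\tau)^{\otimes n}$. On a summand with $j$ mean-zero factors, this operator has norm at most $2^{-j}$. So the joint chain has relaxation time at most $\tau$.

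After $\ell T_{\rm mix}$ steps, the joint chain is within total variation distance $n2^{-\ell}$ of stationarity. Apply (6) with $\ell=\lceil\log_2(2n^2)\rceil$. ∎

**Sharpness.** Take $\beta\ge2$, an integer $m\ge1$, and $0<\gamma\le1/2$. At each step, each node independently resamples its state with probability $\gamma$. A sampled state is "asleep" with probability $1-1/\beta$, and otherwise is one of $m$ cells, chosen uniformly. Nodes in the same cell are adjacent. The stationary snapshot is an $(\alpha,\beta)$-graph with $\alpha=1/(\beta^2m)$. Both $\tau$ and $T_{\rm mix}$ are $\Theta(1/\gamma)$.

Start from stationarity. Node 1 sleeps through the first $t$ steps with probability at least $\frac12(1-\gamma/\beta)^t$. For large $n$, this exceeds $n^{-1/2}$ when $t\le\beta\log n/(10\gamma)$.

Two given nodes meet within $t$ steps with probability at most $\alpha(1+2\gamma t)$, because a new meeting requires one of them to resample. Suppose $n\alpha\le1$ and $t\le\log n/(10\gamma n\alpha)$. Condition on the trajectory of node 1 and apply Jensen's inequality. For large $n$, node 1 stays isolated with probability at least
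$$(1-\alpha(1+2\gamma t))^{n-1}\ge n^{-1/2}.$$
If instead $n\alpha>1$, then $K\le2\beta$ and the first estimate suffices. In all cases $F=\Omega(\tau K\log n)$ with probability at least $n^{-1/2}$. So no bound of smaller order holds w.h.p.

## 5. The random waypoint model

In this section, $c$ and $C$ denote positive constants that depend only on $\Lambda$ and may change from line to line.

Rescale space and time so that the square is $Q=[0,1]^2$ and the speeds lie in $[1,\Lambda]$. The radius becomes $\rho=r/L\le1$, and snapshots occur at multiples of $h=v/L\le1$. We must show that flooding takes rescaled time of order $\log n/\log(1+D)$. Changing $D$ by a constant factor does not change this order.

For $z\in Q$ and a direction $\theta$, let $\ell_+$ and $\ell_-$ be the distances from $z$ to the boundary in direction $\theta$ and in the opposite direction. Define
$$\psi(z,\theta)=\int_0^{\ell_-}\!\!\int_0^{\ell_+}(x+y)\,dy\,dx=\tfrac12\ell_-\ell_+(\ell_-+\ell_+).$$
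Then $\psi\le C$ everywhere, and $\psi\ge\delta^3$ for $z\in Q_\delta:=[\delta,1-\delta]^2$.

Consider a segment from $U$ to $U'$ with direction $\theta$. Let $z$ be a point on it, at distance $x$ from $U$ and $y$ from $U'$. Polar coordinates for $U'-U$ give
$$dU\,dU'\,dx=(x+y)\,dx\,dy\,d\theta\,dz.\tag{7}$$

### 5.1 Contacts during one epoch

We make two reductions for the upper bound, both of which only delete edges.

First, if $\rho>h$, keep only every $\lceil\rho/h\rceil$-th snapshot. We may then assume $\rho\le h\le2$. Put $a=\rho^2/h$. Up to a factor of two $D$ equals $na$, so we redefine $D=na\le n$.

Second, if $D>\sqrt n$, decrease $\rho$ until $D=\sqrt n$. This changes $\log(1+D)$ by a factor of at most two. We may therefore assume $D\le\sqrt n$, which gives $a\le1/D$.

Divide time into *epochs* of length 9. Fix an epoch, condition on the past, and measure time from the start of the epoch. The nodes then move independently. Let $\mathcal T$ be the set of snapshot times in $(5,9]$, so that $2/h\le|\mathcal T|\le6/h$.

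A *trip* is specified by its start time, origin, destination and speed. Let $\mu$ be the law under which these four are independent, with the start time uniform on $[3,9]$, both endpoints uniform on $Q$, and the speed $V$ distributed as in the model.

For a given node, let $U_0$ be its current destination and $U_1,U_2,\dots$ its later destinations. Let $S_k$ be its arrival time at $U_k$. Every trip lasts at most $\sqrt2$, so $S_0\le\sqrt2$ and $S_1\le2\sqrt2$.

**Lemma 9.** There are constants $m$ and $c_0>0$ such that, from any initial state, the law of $(S_{m+1},U_{m+1})$ is at least $c_0$ times the uniform law on $[3,9]\times Q$.

*Proof.* Take $m=\lceil36\Lambda\rceil+1$ and $\varepsilon=1/(20(m+1))$. Condition on $U_{m+1}$ and on all speeds. Let $o$ be the centre of $Q$, and let $e=(1,0)$. Consider the configurations
$$U_k=o+(-1)^k\lambda e+\xi_k\qquad(1\le k\le m).$$
Here $0\le\lambda\le1/4$, and $\xi\in\mathbb R^{2m}$ has norm at most $\varepsilon$ and is orthogonal to $((-1)^ke)_{k\le m}$. These configurations form a cylinder in $Q^m$.

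For fixed $\xi$, the map $\lambda\mapsto S_{m+1}$ is $2(m+1)$-Lipschitz. At $\lambda=0$ its value is at most $2\sqrt2+2(m+1)\varepsilon<3$. At $\lambda=1/4$ its value is at least $(m-1)/(4\Lambda)\ge9$. Its image therefore contains $[3,9]$, and the preimage of any Borel set $A\subseteq[3,9]$ has length at least $|A|/(2(m+1))$.

Integrating over $\xi$ shows that $S_{m+1}\in A$ has conditional probability at least $c|A|$. Since $U_{m+1}$ is uniform, the lemma follows. ∎

By Lemma 9, we can mark each node $i$ as *fresh* with probability $c_0$, in such a way that, given freshness, its trip $Y_i$ from $U_{m+1}$ to $U_{m+2}$ has law $\mu$. To do so, use a private coin whose bias is the Radon–Nikodym derivative at $(S_{m+1},U_{m+1})$; the bias is zero if $S_{m+1}>9$. The mark depends only on this coin and on the node's trajectory $X_i$ during the epoch. Marking therefore preserves independence between nodes and the Markov property between epochs.

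For a trajectory or trip $x$, let $\Gamma(x)$ be the set of trips that are within distance $\rho$ of $x$ at some time in $\mathcal T$ when both are under way.

**Lemma 10.**

(i) $\mu(\Gamma(x))\le Ca$ for every $x$.

(ii) $\int\mu(\Gamma(y))\,d\mu(y)\ge ca$.

(iii) For every node $i$ and $0<\delta\le1/4$, we have $\mu(\Gamma(X_i))\ge c\delta^4a$ with probability at least $1-C\delta$.

*Proof.* Fix $t\in\mathcal T$. A trip that has covered distance $x$ at time $t$ started at time $t-x/V$, which lies in $[3,9]$. By (7), the position and direction of a $\mu$-trip under way at time $t$ have sub-probability density
$$\tfrac16\,\mathbb E[1/V]\,\psi(z,\theta).$$
This density is bounded, so a union bound over $\mathcal T$ proves (i).

Call a contact *opposed* if the two velocities have nonpositive inner product. The relative speed is then at least 1. Two trips can thus be in opposed contact only during a time interval of length at most $2\rho\le2h$, and hence at no more than three times in $\mathcal T$.

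A disc of radius $\rho$ centred in $Q_\delta$ meets $Q_\delta$ in area at least $c\rho^2$. So a trajectory that is in $Q_\delta$ at time $t\in\mathcal T$ has an opposed contact at that time with a $\mu$-trip with probability at least $c\delta^3\rho^2$.

At each $t\in\mathcal T$, a $\mu$-trip is under way in $Q_{1/4}$ with probability at least $c$. Two independent $\mu$-trips therefore have at least $c\rho^2|\mathcal T|\ge ca$ opposed contacts in expectation. They never have more than three, which proves (ii).

For (iii), let $N=\#\{k\ge1:S_{k-1}\le9\}$. Given the past, each new trip lasts at least $1/(4\Lambda)$ with probability at least $1/2$. Hence $\mathbb EN\le C$. The event $\{k\le N\}$ is independent of $U_k$, so
$$\mathbb P(U_k\notin Q_\delta\text{ for some }1\le k\le N)\le4\delta\,\mathbb EN.$$
Also $\mathbb P(N>1/\delta)\le\delta\,\mathbb EN$.

Outside these two events, the trajectory during $(5,9]$ lies in the convex set $Q_\delta$ and uses at most $1/\delta$ trips. Its number of opposed contacts with a $\mu$-trip then has mean at least $c\delta^3a$ and is at most $3/\delta$. This proves (iii). ∎

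### 5.2 Proof of Theorem 5(a)

Let $D_0$ be a sufficiently large constant.

**Suppose $D\le D_0$.** In each epoch, form an auxiliary graph that joins $i$ and $j$ if both are fresh and $Y_j\in\Gamma(Y_i)$. By Lemma 10(i) and (ii), this is a $(ca,C)$-graph conditionally on the past. The true flooding process, observed once per epoch, is at least as fast as flooding on the auxiliary graphs. By Theorem 1, w.h.p. it finishes within
$$O((1+1/D)\log n)=O(\log n/\log(1+D))$$
epochs.

**Suppose $D>D_0$.** Put $\delta=D^{-1/16}$. Call node $i$ *good* if it satisfies the bound in Lemma 10(iii), which now reads $\mu(\Gamma(X_i))\ge cD^{3/4}/n$. Fix a source. Let $I$ be the informed set at the start of an epoch, and let $k=|I|$.

*Case 1: $k\le n/\sqrt D$.* Let $f=\mu(\bigcup_{i\in I}\Gamma(X_i))$. We claim that
$$\mathbb P\big(f\ge ck\sqrt D/n\big)\ge1-C\delta.\tag{8}$$
If $k\le D^{1/4}$, the bound on $f$ holds whenever the source is good.

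If $k>D^{1/4}$, let $g\le f$ be the $\mu$-measure of the union of the sets $\Gamma(Y_i)$ over fresh $i\in I$. By Lemma 10(i) and (ii), and the inequality $1-(1-u)^k\ge ku/(1+ku)$,
$$\mathbb Eg=\int\big[1-(1-c_0\mu(\Gamma(y)))^k\big]\,d\mu(y)\ge c\min(1,ka)\ge ck\sqrt D/n.$$
Let $g_i$ be the same measure with node $i$ omitted. Then $0\le g-g_i\le Ca$ and $\sum_i(g-g_i)\le g$. Efron–Stein gives $\operatorname{Var}g\le Ca\,\mathbb Eg$. By Chebyshev's inequality,
$$\mathbb P(g<\mathbb Eg/2)\le C\max(a,1/k)\le CD^{-1/4}.$$
This proves (8).

Now condition on the trajectories of the nodes in $I$. The number of newly informed nodes dominates a $\mathrm{Bin}(n-k,c_0f)$ variable. On the event in (8), its mean is at least $ck\sqrt D$. By Chebyshev's inequality again, the informed set grows by a factor of at least $D^{1/32}$ with overall probability at least $1-C\delta$.

*Case 2: $k>n/\sqrt D$.* Given its trajectory, a good uninformed node meets none of the trips $Y_i$ of fresh nodes $i\in I$ with probability at most
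$$\exp(-ckD^{3/4}/n)\le\exp(-cD^{1/4}).$$
The expected number of nodes left uninformed is therefore at most $C\delta(n-k)$. By Markov's inequality, at most $D^{-1/32}(n-k)$ remain, with probability at least $1-CD^{-1/32}$.

Call an epoch *successful* if the conclusion of the applicable case holds. For $D_0$ large, each epoch fails with conditional probability at most $D^{-1/40}$. Flooding is complete after $m_*=2\lceil32\log n/\log D\rceil$ successful epochs.

If flooding is incomplete after $N_*=5m_*$ epochs, then at least half of them failed. For $D_0$ large, this has probability at most
$$2^{N_*}D^{-N_*/80}\le D^{-N_*/160}\le n^{-2}.$$
A union bound over the sources finishes the proof. ∎

### 5.3 Proof of Theorem 5(b)

Return to the original $\rho$ and $h$, which now satisfy $\rho\le\Lambda h$. Put $a=\rho^2/h$. Up to a factor of $\Lambda$ we have $D=na$, so we again redefine $D=na$.

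We use the standard description of the stationary state [14]. The origin, destination and speed of the current trip have their product law weighted by the trip's duration, and the node is uniformly placed along the trip. By (7), the position has density proportional to $\int\psi(z,\theta)\,d\theta$.

At height $z_2$ above the bottom side,
$$\psi\le C\min(\ell_-,\ell_+)\le C\min(1,z_2/|\sin\theta|)\le C\sqrt{z_2/|\sin\theta|}.$$
Integrating over $\theta$ shows that
$$\text{the stationary position density at }z\text{ is at most }C\sqrt{z_2}.\tag{9}$$

With probability $1-o(1)$, some two nodes start at distance at least $1/2$. Every source then has a node at distance at least $1/4$. In one step, the distance from that node to the informed set drops by at most $2\Lambda h+\rho\le3\Lambda h$. So flooding from any source takes rescaled time at least $1/(12\Lambda)$.

Put $t=\varepsilon\log n/\log(1+D)$, where $\varepsilon\le1/10$ is a small constant chosen below. If $t\le1$, the preceding paragraph proves the claim. Assume $t>1$, so that $D<n^\varepsilon$. We show that, with probability $1-o(1)$, some node is isolated in every snapshot in $(0,t]$. Flooding from every source then takes time greater than $t$.

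**One node.** Let $X_i$ now denote the trajectory of node $i$ on $[0,t]$. For a trajectory $x$, let $q(x)$ be the probability that an independent stationary node is adjacent to $x$ in one of these snapshots. There are at most $t/h$ snapshots, so (9) gives
$$q(x)\le\bar q:=Cta\le C\varepsilon(1+D)\frac{\log n}n\le n^{-4/5}$$
for large $n$. A given node is thus isolated with probability
$$p=\mathbb E(1-q(X_1))^{n-1}\ge\mathbb Ee^{-2nq(X_1)}.$$
If $D\le2$, this gives $p\ge n^{-C\varepsilon}$.

If $D>2$, consider the strip of height $\delta=D^{-2}$ along the bottom side. We have $\rho^2\le a=D/n\le\delta^2$. By (9), a trajectory $x$ that stays in the strip satisfies
$$q(x)\le Cta\sqrt{2\delta}\le Ct/n.$$
Node 1 stays in the strip until time $t$ if both of the following occur:

* Its initial trip goes from the left third of the strip to the right third.
* Its next $\lceil3\Lambda t\rceil$ destinations alternate between the left and right thirds.

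Indeed, each of these later trips lasts at least $1/(3\Lambda)$. Since $t>1$ and $D>2$, we obtain
$$p\ge c\,\delta^2(\delta/3)^{\lceil3\Lambda t\rceil}e^{-Ct}\ge D^{-Ct}\ge n^{-C\varepsilon}.$$
Choose $\varepsilon$ so that $p\ge n^{-1/10}$ in both cases.

**Two nodes.** Write $q_i=q(X_i)$. Let $q_{12}$ be the probability, given $X_1$ and $X_2$, that a third node meets both. Then $\mathbb Eq_{12}=\mathbb Eq(X_3)^2\le\bar q^2$, and
$$1-q_1-q_2+q_{12}\le(1-q_1)(1-q_2)+q_{12}.$$
The map $u\mapsto u^{n-2}$ is increasing and $n$-Lipschitz on $[0,1]$. Therefore
$$\begin{aligned}\mathbb P(1\text{ and }2\text{ are isolated})&\le\mathbb E(1-q_1-q_2+q_{12})^{n-2}\\&\le\big(\mathbb E(1-q_1)^{n-2}\big)^2+n\bar q^2\\&\le(p+\bar q)^2+n\bar q^2.\end{aligned}$$
By Chebyshev's inequality, the probability that no node is isolated is at most
$$\frac1{np}+\frac{3\bar q+n\bar q^2}{p^2}=O(n^{-2/5}).$$
This completes the proof of Theorem 5. ∎
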